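\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=470pt,totalheight=720pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\HS}{\mathscr H}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\restr}[1]{{\restriction}_{#1}}
\newcommand{\dPS}{\delta^{\mathrm{PS}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Fractals and discrete graphs: a proof by coupling]
{Quasi-unitary equivalence of fractals and discrete graphs: a short
  proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Post and Simmer that the
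  energy form of a pcf self-similar fractal is quasi-unitarily
  equivalent to its graph approximations, with exponentially small
  error. A coupling of the two measures turns the identification
  operators into orthogonal projections, and all error estimates then
  follow from one inequality.

  We also correct the constant in the original error bound. Our bound
  implies the original one on every fractal for which that one is
  valid.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

The purpose of this article is to simplify the proof of the main result
of Post and Simmer~\cite[Thm.~1.1]{PS18}. That result compares the
energy form of a fractal with those of its approximating graphs in
terms of \emph{quasi-unitary equivalence}, a notion due to
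Post~\cite{Po06,Po12} which extends norm resolvent convergence to
varying Hilbert spaces (see Definition~\ref{def:que}).

Let $K$ be a post-critically finite (pcf) self-similar set with
boundary $V_0$ and $m$-cells $K_w$, $w\in W_m$. Its energy form $\E_K$
is the limit of the energy forms $\E_m$ of finite weighted graphs $G_m$
with vertex sets $V_m\subset K$; details are given in
Section~\ref{sec:fractals}. We write $r_w$ for the renormalisation
factor of $K_w$, $r_+<1$ for the largest such factor of a $1$-cell, and
$c>0$ for the smallest conductance of $G_0$. Let $\psi_{x,m}$ be the
$m$-harmonic function equal to $1$ at $x\in V_m$ and to $0$ on the rest
of $V_m$. A measure $\mu$ on $K$ induces the vertex weights
\[
  \mu_m(x):=\int_K\psi_{x,m}\,d\mu .
\]

\subsection{Main results}

Let $\gamma$ be the smallest constant such that
\begin{equation}\label{eq:gamma}
  \max_K|v|^2\le\gamma\,\E_K(v)
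  \qquad\text{for all $v\in\dom\E_K$ with $v\restr{V_0}=0$},
\end{equation}
and put $\kappa:=\max\{\gamma,1/c\}$. These numbers depend neither on
$\mu$ nor on $m$. Lemma~\ref{lem:gamma} gives an explicit finite bound
for them.

\begin{theorem}\label{thm:main}
  Let $K$ be approximable by finite weighted graphs, and let $\mu$ be
  any Borel probability measure on $K$ of full support. For every
  $m\ge0$, the forms $\E_m$ in $\ell_2(V_m,\mu_m)$ and $\E_K$ in
  $L_2(K,\mu)$ are $\delta_m$-quasi-unitarily equivalent with
  \begin{equation}\label{eq:delta}
    \delta_m:=\Bigl(\kappa\max_{w\in W_m}r_w\,\mu(K_w)\Bigr)^{1/2}
    \le\sqrt\kappa\;r_+^{m/2}.
  \end{equation}
  The identification operators are
  \begin{equation}\label{eq:ops}
    Jf=J^1f=\sum_{x\in V_m}f(x)\psi_{x,m},\qquad
    J'=J^*,\qquad J^{\prime1}u=u\restr{V_m}.
  \end{equation}
\end{theorem}

The hypotheses and the operators are those of~\cite{PS18}. The error
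stated in \cite[Eq.~(4.3)]{PS18} is
\[
  \dPS_m=\frac{1+\sqrt{N_0}}{\sqrt c}\,(r_+^m\mu_{+,m})^{1/2},
  \qquad
  \mu_{+,m}=\max\Bigl\{\max_{x\in V_m}\mu_m(x),
                       \max_{w\in W_m}\mu(K_w)\Bigr\},
\]
where $N_0=|V_0|$. Since
$\delta_m\le\sqrt\kappa\,(r_+^m\mu_{+,m})^{1/2}$, our dependence on
$m$ and $\mu$ is always at least as good. The prefactor in $\dPS_m$ is
derived from the H\"older estimate \cite[Prp.~3.6]{PS18}, which implies
$\gamma\le1/c$. Wherever that estimate holds, we therefore obtain
$\delta_m\le\dPS_m/(1+\sqrt{N_0})$.

However, $c\gamma$ can be arbitrarily large, and the prefactor in
$\dPS_m$ is not correct in general. The next statement shows that
Theorem~\ref{thm:main} contains the original bound on every fractal for
which that bound is true. It is not used in the proof of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prp:const}
  \leavevmode
  \begin{enumerate}
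  \item[(a)] Fix $K$ and $\E_K$. The operators~\eqref{eq:ops} give a
    $\dPS_m$-quasi-unitary equivalence for all $\mu$ and $m$ if and
    only if
    \begin{equation}\label{eq:crit}
      c\gamma\le(1+\sqrt{N_0})^2 .
    \end{equation}
    In this case $\delta_m\le\dPS_m$.
  \item[(b)] There is a pair $(K,\mu)$ as in Theorem~\ref{thm:main} for
    which $\E_4$ and $\E_K$ are not $\dPS_4$-quasi-unitarily
    equivalent, whichever identification operators are used.
  \end{enumerate}
\end{proposition}

Condition~\eqref{eq:crit} holds for each concrete fractal whose error
is computed in \cite[Sec.~5]{PS18}. The convergence of heat operators,
spectral projections and eigenvalues in \cite[Cor.~1.2--1.4]{PS18} is
deduced from quasi-unitary equivalence by the general theory
of~\cite[Ch.~4]{Po12}, so Theorem~\ref{thm:main} can be used there
without further changes.

\subsection{Previous works}

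The proof in~\cite{PS18} estimates
\[
  Jf,\qquad f-J'Jf,\qquad u-JJ^{\prime1}u,\qquad J'u-J^{\prime1}u
\]
in four separate computations, three of which use the Gram matrix of
the functions $\psi_{x,m}$. A further lemma then bounds $u-JJ'u$. For
symmetric fractals, the interpolation error $u-JJ^{\prime1}u$ had been
estimated in~\cite{GRS01}. The sequel~\cite{PS18b} treats general
partitions of unity. There $(J'u)(x)$ is read as a projection onto the
constants in a weighted space, and $u-JJ'u$ is bounded by a weighted
eigenvalue, while $f-J'Jf$ still has a computation of its own. These
are the closest arguments known to us.

Here all the estimates come from the single inequality~\eqref{eq:key},
which combines the theorem of Pythagoras with a pointwise bound. We use
no Gram matrix and do not count overlaps of cells. The estimate on the
graph is the special case $u=Jf$ of the estimate on the fractal.

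The tools are known. Burago, Ivanov and Kurylev~\cite[Sec.~6]{BIK19}
compare Laplacians by embedding two $L_2$-spaces into the $L_2$-space
of a coupling and projecting one onto the other; they point to earlier
uses of this device in optimal transport. The use of a common Hilbert
space for resolvent convergence goes back to
Weidmann~\cite[Sec.~9.3]{We00}. Post and Zimmer~\cite{PZ22} construct
such a space abstractly from a given quasi-unitary equivalence, in
particular for pcf fractals. Our observation is that the functions
$\psi_{x,m}$ define a coupling, and that this concrete common space
\emph{proves} the equivalence. The finiteness of $\gamma$ is also known
\cite[Secs.~3.3 and~3.5]{Ki01}. We include a proof, modelled on
Kigami's level-by-level construction of the Green function.

\subsection{Structure of the article}

Section~\ref{sec:abstract} contains the Hilbert space inequality and
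Section~\ref{sec:fractals} the pointwise bound. In
Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and
Proposition~\ref{prp:const}\,(a). Examples, including the one for
Proposition~\ref{prp:const}\,(b), follow in Section~\ref{sec:examples}.

%----------------------------------------------------------------------
\section{An abstract estimate for identification operators}
\label{sec:abstract}
%----------------------------------------------------------------------

\subsection{Quasi-unitary equivalence}

Let $\E$ and $\wt\E$ be closed, densely defined, non-negative forms in
Hilbert spaces $\HS$ and $\wt\HS$. Their domains $\HS^1$ and $\wt\HS^1$
are normed by $\|f\|_1^2=\|f\|^2+\E(f)$ and
$\|u\|_1^2=\|u\|^2+\wt\E(u)$.

\begin{definition}[{\cite[Def.~2.1]{PS18}}]\label{def:que}
  The forms $\E$ and $\wt\E$ are \emph{$\delta$-quasi-unitarily
  equivalent} if there are bounded operators $J\colon\HS\to\wt\HS$,
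  $J'\colon\wt\HS\to\HS$, $J^1\colon\HS^1\to\wt\HS^1$ and
  $J^{\prime1}\colon\wt\HS^1\to\HS^1$ with
  \begin{subequations}
  \begin{gather}
    \|Jf\|\le(1+\delta)\|f\|,\qquad
    |\langle Jf,u\rangle-\langle f,J'u\rangle|\le\delta\|f\|\|u\|,
    \label{eq:a}\\
    \|f-J'Jf\|\le\delta\|f\|_1,\qquad
    \|u-JJ'u\|\le\delta\|u\|_1,
    \label{eq:b}\\
    \|J^1f-Jf\|\le\delta\|f\|_1,\qquad
    \|J^{\prime1}u-J'u\|\le\delta\|u\|_1,
    \label{eq:c}\\
    |\wt\E(J^1f,u)-\E(f,J^{\prime1}u)|\le\delta\|f\|_1\|u\|_1 .
    \label{eq:d}
  \end{gather}
  \end{subequations}
  Here $f$ and $u$ range over $\HS$ and $\wt\HS$ in~\eqref{eq:a}, and
  over $\HS^1$ and $\wt\HS^1$ in the other lines.
\end{definition}

\subsection{Partitions of unity as couplings}

\begin{proposition}\label{prp:coupling}
  Let $(\psi_x)_{x\in V}$ be a finite family of non-negative measurable
  functions on a probability space $(X,\mu)$ with $\sum_x\psi_x=1$ and
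  $\nu(x):=\int\psi_x\,d\mu>0$. Define
  $J\colon\ell_2(V,\nu)\to L_2(X,\mu)$ by $Jf=\sum_xf(x)\psi_x$. Then
  $\|J\|\le1$, and for all $u\in L_2(X,\mu)$ and $f\in\ell_2(V,\nu)$,
  \begin{equation}\label{eq:coupling}
    \|u-JJ^*u\|^2+\|J^*u-f\|^2
    \le\int_X\sum_{x\in V}\psi_x(z)\,|u(z)-f(x)|^2\,d\mu(z).
  \end{equation}
\end{proposition}

\begin{proof}
  The measure $\pi$ on $X\times V$ given by
  $\pi(A\times\{x\})=\int_A\psi_x\,d\mu$ has marginals $\mu$ and $\nu$.
  Hence $L_2(X,\mu)$ and $\ell_2(V,\nu)$, viewed as spaces of functions
  of one variable only, are closed subspaces of $L_2(\pi)$. Let $\wt P$
  and $P$ be the orthogonal projections onto them. From
  \[
    \langle f,u\rangle_{L_2(\pi)}
    =\sum_{x\in V}f(x)\int_X\psi_x\,\overline u\,d\mu
    =\langle Jf,u\rangle=\langle f,J^*u\rangle
  \]
  we read off $Jf=\wt Pf$ and $J^*u=Pu$. Thus $\|J\|\le1$ and
  $u-JJ^*u=\wt P(u-Pu)$. The left side of~\eqref{eq:coupling} is
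  therefore at most
  \[
    \|u-Pu\|_{L_2(\pi)}^2+\|Pu-f\|_{L_2(\pi)}^2=\|u-f\|_{L_2(\pi)}^2,
  \]
  which is the right side.
\end{proof}

%----------------------------------------------------------------------
\section{Post-critically finite fractals and a pointwise estimate}
\label{sec:fractals}
%----------------------------------------------------------------------

\subsection{Fractals, graphs and their energy forms}

Let $F_1,\dots,F_N$ be contractive similarities of a complete metric
space, and let $K=\bigcup_jF_j(K)$ be their non-empty compact invariant
set. For $w\in W_m:=\{1,\dots,N\}^m$ put
$F_w=F_{w_1}\circ\dots\circ F_{w_m}$ and $K_w=F_w(K)$. As
in~\cite{PS18}, we call $K$ \emph{pcf} if it is connected and there is
a set $V_0$ of $N_0\ge2$ fixed points of the maps $F_j$ such that
\begin{equation}\label{eq:pcf}
  K_w\cap K_{w'}\subset F_w(V_0)\cap F_{w'}(V_0)
  \qquad(w,w'\in W_m,\ w\ne w').
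\end{equation}
The sets $V_m=\bigcup_{w\in W_m}F_w(V_0)$ increase, and their union is
dense in $K$. Two points of $V_m$ are adjacent in $G_m$ if they lie in
a common set $F_w(V_0)$ with $w\in W_m$. In particular, $G_0$ is
complete. By~\eqref{eq:pcf}, each $G_m$ is connected because $K$ is.

Given conductances $c_{pq}>0$ on the edges of $G_0$ and factors
$r_1,\dots,r_N\in(0,1)$, put $c=\min c_{pq}$, $r_+=\max r_j$,
$r_w=r_{w_1}\cdots r_{w_m}$ and
\[
  \E_m(f)=\sum_{w\in W_m}r_w^{-1}\sum_{\{p,q\}\subset V_0}
     c_{pq}\,|f(F_w(p))-f(F_w(q))|^2
  \qquad(f\colon V_m\to\C).
\]
We call $K$, with these data, \emph{approximable by finite weighted
graphs} if the forms are \emph{compatible}: $\E_m(f)$ is the minimum of
$\E_{m+1}$ over all extensions of $f$ to $V_{m+1}$. Then
$\E_m(u\restr{V_m})$ increases to a limit $\E_K(u)$, and $\dom\E_K$
consists of the continuous $u\colon K\to\C$ for which this limit is
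finite. For $\mu$ of full support, $\E_K$ is a closed, densely defined
form in $L_2(K,\mu)$.

We use only the following facts from the construction of $\E_K$
(see \cite[Ch.~2--3]{Ki01} or \cite[Ch.~1 and~4]{St06}). Every
$f\colon V_m\to\C$ has a unique extension of least energy, its
\emph{$m$-harmonic extension}
$H_mf=\sum_{x\in V_m}f(x)\psi_{x,m}\in\dom\E_K$. For $u\in\dom\E_K$ we
have
\begin{subequations}
\begin{gather}
  \E_K(u)=\sum_{w\in W_m}r_w^{-1}\,\E_K(u\circ F_w),
  \label{eq:self}\\
  \E_K(H_mf,u)=\E_m(f,u\restr{V_m}),
  \label{eq:harm}\\
  \psi_{x,m}\ge0,\qquad\sum_{x\in V_m}\psi_{x,m}=1,
  \label{eq:pou}\\
  (H_mf)\circ F_w=H_0(f\circ F_w\restr{V_0})\qquad(w\in W_m).
  \label{eq:cell}
\end{gather}
\end{subequations}
These express self-similarity, the first variation at the minimiser,
the maximum principle, and the fact that the minimisation takes place
cell by cell. By~\eqref{eq:harm}, the function $h=H_m(u\restr{V_m})$
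satisfies
\begin{equation}\label{eq:split}
  \E_K(h)=\E_m(u\restr{V_m})
  \qquad\text{and}\qquad
  \E_K(u)=\E_K(h)+\E_K(u-h).
\end{equation}

\subsection{The pointwise estimate}

Let $d$ be the largest graph distance in $G_1$ from a vertex to the set
$V_0$.

\begin{lemma}\label{lem:gamma}
  The constant in~\eqref{eq:gamma} satisfies
  $c\gamma\le d\,r_+/(1-r_+)$.
\end{lemma}

\begin{proof}
  Put $a=d\,r_+/c$ and $b=a/(1-r_+)$. We show by induction on $n$ that
  $|v|^2\le b\,\E_K(v)$ on $V_n$ for every $v\in\dom\E_K$ vanishing on
  $V_0$. By density, this suffices. The case $n=0$ is trivial.

  Let $z=F_j(y)\in V_{n+1}$ with $y\in V_n$, and let
  $h=H_1(v\restr{V_1})$. The conductances of $G_1$ are at least
  $c/r_+$. So~\eqref{eq:pou} and the Cauchy--Schwarz inequality along a
  shortest path to $V_0$ give
  $|h(z)|^2\le\max_{V_1}|v|^2\le a\,\E_K(h)$. Since $(v-h)\circ F_j$
  vanishes on $V_0$, the induction hypothesis and~\eqref{eq:self} give
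  $|(v-h)(z)|^2\le b\,r_+\E_K(v-h)$. By Cauchy--Schwarz
  and~\eqref{eq:split}, $|v(z)|^2\le(a+b\,r_+)\,\E_K(v)=b\,\E_K(v)$.
\end{proof}

\begin{lemma}\label{lem:point}
  For $u\in\dom\E_K$, $w\in W_m$ and $z\in K_w$ we have
  \[
    \sum_{x\in V_m}\psi_{x,m}(z)\,|u(z)-u(x)|^2
    \le\kappa\,\E_K(u\circ F_w).
  \]
\end{lemma}

\begin{proof}
  Apply~\eqref{eq:cell} to $f(x)=|u(z)-u(x)|^2$. It shows that the left
  side is unchanged if $(m,u,z)$ is replaced by
  $(0,u\circ F_w,F_w^{-1}(z))$. So we may assume $m=0$.

  Let $h=H_0(u\restr{V_0})$. Then $h(z)$ is the mean of the values
  $u(p)$, $p\in V_0$, with weights $\psi_{p,0}(z)$. As $G_0$ is
  complete, any two of these values differ by at most
  $(\E_K(h)/c)^{1/2}$. The same bound then holds for $|h(z)-u(p)|$.
  Expanding around the mean and using~\eqref{eq:gamma}
  and~\eqref{eq:split}, we get
  \begin{align*}
    \sum_{p\in V_0}\psi_{p,0}(z)\,|u(z)-u(p)|^2
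    &=|u(z)-h(z)|^2+\sum_{p\in V_0}\psi_{p,0}(z)\,|h(z)-u(p)|^2\\
    &\le\gamma\,\E_K(u-h)+\frac1c\,\E_K(h)
     \le\kappa\,\E_K(u).\qedhere
  \end{align*}
\end{proof}

%----------------------------------------------------------------------
\section{Proof of the main results}
\label{sec:proof}
%----------------------------------------------------------------------

\subsection{Quasi-unitary equivalence of the energy forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By~\eqref{eq:pou} and since $\mu$ has full support,
  Proposition~\ref{prp:coupling} applies to $J=H_m$. Let
  $u\in\dom\E_K$ and take $f=u\restr{V_m}$ in~\eqref{eq:coupling}. The
  $m$-cells cover $K$, so Lemma~\ref{lem:point} and~\eqref{eq:self}
  give
  \begin{equation}\label{eq:key}
    \|u-JJ^*u\|^2+\|J^*u-u\restr{V_m}\|^2
    \le\kappa\sum_{w\in W_m}\mu(K_w)\,\E_K(u\circ F_w)
    \le\delta_m^2\,\E_K(u).
  \end{equation}
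  This contains the second inequalities of both~\eqref{eq:b}
  and~\eqref{eq:c}. Together with $\E_m(u\restr{V_m})\le\E_K(u)$, it
  also shows that $J^{\prime1}$ is bounded. For $u=Jf$ we have
  $u\restr{V_m}=f$ and $\E_K(u)=\E_m(f)$, so~\eqref{eq:key} contains
  the first inequality of~\eqref{eq:b} as well.

  The other conditions hold with $\delta=0$. Indeed, $\|J\|\le1$ and
  $J'=J^*$ give~\eqref{eq:a}, $J^1=J$ gives the first part
  of~\eqref{eq:c}, and~\eqref{eq:harm} gives~\eqref{eq:d}.
\end{proof}

\subsection{Comparison with the original constant}

\begin{proof}[Proof of Proposition~\ref{prp:const}\,(a)]
  Put $C=(1+\sqrt{N_0})^2/c$. If $\gamma\le C$, then $\kappa\le C$.
  Hence $\delta_m\le\dPS_m$, and Theorem~\ref{thm:main} applies.

  Conversely, suppose that the operators~\eqref{eq:ops}
  satisfy~\eqref{eq:c} with $\delta=\dPS_m$ for all $\mu$ and $m$. Note
  that $(\dPS_m)^2\le Cr_+^m$. Let $z\in K$, and let $v\in\dom\E_K$
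  vanish on $V_0$. Choose $w\in W_m$ with $r_w=r_+^m$, and set
  $u=v\circ F_w^{-1}$ on $K_w$ and $u=0$ elsewhere. By~\eqref{eq:pcf},
  $u$ is continuous, vanishes on $V_m$ and has energy
  $r_+^{-m}\E_K(v)$. Since $J1=1$ and $\|1\|=1$,
  condition~\eqref{eq:c} gives
  \[
    \Bigl|\int_Ku\,d\mu\Bigr|^2=|\langle J^*u,1\rangle|^2
    \le\|J^*u\|^2\le Cr_+^m\|u\|_1^2
    \le C\Bigl(r_+^m\max_K|v|^2+\E_K(v)\Bigr).
  \]
  Let $\mu$ tend weakly, through measures of full support, to the unit
  mass at $F_w(z)$. The left side tends to $|v(z)|^2$. Letting
  $m\to\infty$, we find $|v(z)|^2\le C\,\E_K(v)$. Thus $\gamma\le C$.
\end{proof}

%----------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%----------------------------------------------------------------------

\subsection{Sierpi\'nski gaskets and the pentagasket}

We have $d=1$ if $N_0=N$, since then each $1$-cell contains a point of
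$V_0$. We always have $d\le N$, since a shortest path in $G_1$ uses at
most one edge of each cell. With the renormalisation factors listed in
\cite[Sec.~5]{PS18}, Lemma~\ref{lem:gamma} gives the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
  fractal & $N_0$ & $r_+$ & $d$ & $c\gamma$\\\hline
  Sierpi\'nski gasket in $\mathbb R^{N-1}$ (interval if $N=2$)
     & $N$ & $N/(N+2)$ & $1$ & $\le N/2$\\
  level $3$ Sierpi\'nski gasket & $3$ & $7/15$ & $2$ & $\le7/4$\\
  pentagasket, five boundary points & $5$ & $<1/2$ & $1$ & $\le1$\\
  pentagasket, three boundary points & $3$ & $<1/2$ & $\le5$ & $\le5$
\end{tabular}
\end{center}
In each case~\eqref{eq:crit} holds, so that $\delta_m\le\dPS_m$ for
every $\mu$ and $m$. On the planar Sierpi\'nski gasket with its
homogeneous measure, for instance, $\delta_m\le\sqrt{3/2}\cdot5^{-m/2}$.

\subsection{A fractal with large resistance diameter}

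The conductances of $G_0$ do not see the dead ends of a tree-like
fractal. This is why they cannot control $\gamma$.

\begin{proof}[Proof of Proposition~\ref{prp:const}\,(b)]
  \emph{The fractal.} In $\C$, let
  \[
    F_1(z)=\frac z2,\qquad F_2(z)=\frac{z+1}2,\qquad
    F_3(z)=\frac12+\frac{\mathrm iz}4,\qquad V_0=\{0,1\}.
  \]
  The closed triangle $T$ with corners $0$, $1$ and $1/2+\mathrm i/4$
  contains its three images. Any two of them meet only in
  $1/2=F_1(1)=F_2(0)=F_3(0)$. Moreover, $0$ lies only in $F_1(T)$ and
  $1$ only in $F_2(T)$. This gives~\eqref{eq:pcf} by induction. The set
  $K$ is connected, being the decreasing intersection of the connected
  compact sets $\bigcup_{w\in W_m}F_w(T)$.

  Take $c_{01}=1$, $r_1=r_2=1/2$ and $r_3=r\in(0,1)$. To pass from
  $G_m$ to $G_{m+1}$, one splits each edge into two edges of half the
  resistance and attaches a pendant edge at the midpoint. Hence the
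  forms are compatible, and $G_m$ is a tree with $3^m+1$ vertices, each
  of degree at most $3$.

  \emph{A function of small energy.} Let $y_k=F_3^k(1/2)$. For $k\ge1$,
  the edge $\{y_{k-1},y_k\}=F_3^kF_1(V_0)$ of $G_{k+1}$ has resistance
  $r^k/2$. So the path from $y_0$ to $y_n$ in $G_{n+1}$ has resistance
  $L=(r+\dots+r^n)/2$. Let $f$ rise from $0$ to $1$ along this path, in
  proportion to resistance, and be constant along all other edges. Then
  $v=H_{n+1}f$ maps $K$ onto $[0,1]$, vanishes on $V_0$ and has energy
  $1/L$. In particular, $\gamma\ge L$. Fix $r$ close to $1$ and $n$
  large, so that $L\ge164^2\cdot81\cdot83$.

  \emph{The measure.} Choose $z_0,\dots,z_{82}\in K$ with
  $v(z_k)=k/82$. Let $\mu$ be $80/81$ times the self-similar
  probability measure with equal weights, plus a mass $1/(81\cdot83)$
  at each $z_k$. Each $\psi_{x,4}$ is supported in at most three
  $4$-cells. Hence $\mu_{+,4}\le4/81$ and
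  \[
    (\dPS_4)^2\le(1+\sqrt2)^2\cdot\frac4{81}<\frac13 .
  \]

  \emph{The lower bound.} Suppose that~\eqref{eq:b} holds for $m=4$
  with some $J$, $J'$ and $\delta$. The continuous functions $\varphi$
  on $[0,1]$ which are affine between consecutive nodes $k/82$ form a
  space of dimension $83>|V_4|$. So one of them has $\max|\varphi|=1$
  and $J'u=0$, where $u=\varphi\circ v$. The maximum is attained at a
  node, whence $\|u\|^2\ge1/(81\cdot83)$. Since $\varphi$ is
  $164$-Lipschitz, the definition of $\E_K$ gives
  $\E_K(u)\le164^2/L\le\|u\|^2$. Therefore
  \[
    \|u\|^2=\|u-JJ'u\|^2\le\delta^2\|u\|_1^2\le2\delta^2\|u\|^2,
  \]
  and $\delta^2\ge1/2>(\dPS_4)^2$.
\end{proof}

\end{document}
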